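\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\1{\mathbf{1}}
\def\lam{\lambda}
\def\tor{\mathcal T^d}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conj}{Conjecture}

\begin{document}
\title{The range of the birthday and repulsion inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perkins proved the birthday and repulsion inequalities for $d$-dimensional hard spheres at densities up to $2^{-2-3d}$, and showed that they can fail in dimension $24$. We locate the threshold in high dimensions to within a factor $O(\log d)$. Both inequalities hold, for any number of spheres, up to density $(\frac12\log\frac e2-o(1))\,d\,2^{-d}$, and both fail at density $(1+o(1))\,d\log d\;2^{-d}$. Extending the repulsion inequality to density $2d\,2^{-d}$ would give an exponential improvement of the upper bound for sphere packings.

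We also find the range of the repulsion inequality in three related models. It is of order $2^{-d}$ for hard cubes, it is $(3+o(1))/d^2$ for independent sets in $d$-regular graphs, and for matchings in regular graphs the inequality always holds.
\end{abstract}

\maketitle

\section{Introduction}

Balls are dropped at random, and we learn that none of them contains the center of another. Should we now expect them to cover more space, or less? Perkins \cite{P} showed that the answer is `more' when the balls are very sparse, and that it can be `less' when they are dense. This paper asks where the answer changes.

Take a metric space with a probability measure in which every closed ball of radius $r$ has measure $p$, and sample $X_1,X_2,\dots$ independently. Let $E_k$ be the event that $X_1,\dots,X_k$ are at pairwise distance greater than $r$, and let $V_k$ be the measure of the union of the balls of radius $r$ around them. Put $Z_k=\Pr[E_k]$ and, when $Z_k>0$,
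\[ q_k=1-\E[V_k\mid E_k]=Z_{k+1}/Z_k . \]

\begin{defn}[\cite{P}]
The \emph{repulsion inequality} for $k$ points is $\E[V_k\mid E_k]\ge \E[V_k]$, or equivalently $q_k\le(1-p)^k$. The \emph{birthday inequality} for $n$ points is $Z_n\le(1-p)^{\binom n2}$.
\end{defn}

Since $Z_n=q_1\cdots q_{n-1}$, the repulsion inequalities for $k<n$ imply the birthday inequality. We begin with an elementary fact, which will let us recover a single $q_k$ from averages over $k$.

\begin{prop}\label{prop:lip}
If $Z_{k+1}>0$, then $q_{k+1}\ge q_k-p$.
\end{prop}

\begin{proof}
The law of $X_1,\dots,X_k$ given $E_{k+1}$ is their law given $E_k$, biased by $1-V_k$. Hence $\E[1-V_k\mid E_{k+1}]=\E[(1-V_k)^2\mid E_k]/q_k\ge q_k$. Now use $V_{k+1}\le V_k+p$.
\end{proof}

Our main result, Theorem~\ref{thm:main}, extends the repulsion inequality for hard spheres from density $2^{-2-3d}$ to a density of order $d\,2^{-d}$. Theorem~\ref{thm:fail} shows that this is optimal up to a factor $O(\log d)$. We do not close the remaining gap. Theorem~\ref{thm:barrier} shows that any unbounded improvement of Theorem~\ref{thm:main} would determine the exponential rate of the optimal sphere packing density. We then give the correct order of the threshold for hard cubes, the correct constant for independent sets in regular graphs, and the full range for matchings.

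\section{Hard spheres}

Let $\tor$ be the unit torus and $v_d$ the volume of the unit ball in $\R^d$. We always take $r\le1/2$, so that $p=v_dr^d$. The hard sphere model consists of $n$ uniform points of $\tor$ conditioned on $E_n$. Its density is $\alpha=nv_d(r/2)^d$, so $np=2^d\alpha$. We say that the repulsion inequality holds at density $\alpha$ if it holds for all $k\le n$. The free energy is
\[ F_d(\alpha)=-\lim_{n\to\infty}\frac1n\log Z_n , \]
where $r$ varies with $n$ so as to keep $\alpha$ fixed. Throughout,
\[ \kappa=\tfrac12\log(e/2)=0.1534\ldots \]

\begin{theorem}\label{thm:main}
There is a $d_0$ such that for all $d\ge d_0$ and all $n$, the repulsion inequality, and hence the birthday inequality, holds for hard spheres at every density
\[ \alpha\le(\kappa d-3\log d)\,2^{-d}. \]
\end{theorem}

Together with \cite[Theorem 1]{P} for $d<d_0$, this gives the range $\alpha\le c\,d\,2^{-d}$ for all $d$ and $n$, with an absolute constant $c>0$. The proof also finds the margin by which the inequalities hold. Let $\tau_d$ be the probability that two independent uniform points of the unit ball of $\R^d$ are within distance $1$.

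\begin{cor}\label{cor:free}
As $d\to\infty$, uniformly for $0<\alpha\le(\kappa d-3\log d)2^{-d}$,
\[ F_d(\alpha)=2^{d-1}\alpha+\left(\tfrac16+o(1)\right)\tau_d\,(2^d\alpha)^2 . \]
\end{cor}

These are the first two terms of the virial series. That series is only known to converge for $\alpha=O(2^{-d})$, although physicists expect its first term to dominate far beyond this \cite{FP}.

We know of no earlier extension of the range in \cite{P}. The closest work is that of G\"obel, Jenssen, Michelen, Pappik, Perkins and Schiller \cite{GJMPPS}. They showed that a spectral gap estimate of Kondratiev, Kuna and Ohlerich \cite{KKO} applies to hard spheres up to activity $e^{(\kappa+o(1))d}$, in the units used below, and deduced uniqueness and analyticity there. Using the density bound of Jenssen, Joos and Perkins \cite{JJP}, they obtained analyticity of $F_d$ for $\alpha<c\,d\,2^{-d}$ with any $c<\log(2/\sqrt3)=0.1438\ldots$. We start from the same gap estimate. Our task is to find the sign of the exponentially small difference $(1-p)^k-q_k$, for each individual $k$.

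\medskip

We first let the number of spheres be random. From now on $dx$ and $|U|$ refer to Lebesgue measure divided by $p$. Thus the ball $B_x$ of radius $r$ around $x$ has $|B_x|=1$. Put $B=B_0$ and $A(x,y)=\1_{y\in B_x}$. Let $\eta\in[0,1]$ be least such that
\[ \iint A(x,y)g(x)g(y)\,dx\,dy\ge-\eta\int g^2\qquad\text{for all real } g\in L^2 . \]

For a bounded measurable \emph{activity} $a\ge0$, let $\xi$ be a Poisson process of intensity $a(x)\,dx$ conditioned to have all distances greater than $r$. Let $\Phi=\tor\setminus\bigcup_{x\in\xi}B_x$ be the uncovered region, and put $\sigma(dx)=a(x)\1_\Phi(x)\,dx$. The Mecke formula for the Poisson process gives
\begin{equation}\label{eq:gnz}
\E\sum_{x\in\xi}H(x,\xi-x)=\E\int H(x,\xi)\,\sigma(dx)
\end{equation}
for bounded $H$. For $x\in\Phi$ write $\nabla_xH(\xi)=H(\xi+x)-H(\xi)$. The next lemma is the estimate of \cite{KKO}, which uses the Bochner method of \cite{BCDP}. We include the proof, since we need it on the torus and with variable activity.

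\begin{lemma}\label{lem:gap}
Suppose $0\le a\le\lam$ and $\gamma:=1-\lam\eta>0$. Then every bounded $H$ satisfies
\[ \gamma\Var H\le\E\int(\nabla_xH)^2\,\sigma(dx). \]
\end{lemma}

\begin{proof}
Let $\mathcal LH(\xi)=\sum_{y\in\xi}\nabla_yH(\xi-y)-\int\nabla_yH(\xi)\,\sigma(dy)$. By \eqref{eq:gnz},
\[ \E[H_1\,\mathcal LH_2]=\E\int\nabla_xH_1\,\nabla_xH_2\,\sigma(dx). \]
The number of points and the mass of $\sigma$ are bounded. So $\mathcal L$ is a bounded nonnegative self-adjoint operator on $L^2$, and its kernel consists of the constants. For $x\in\Phi$,
\begin{align*}
\nabla_x\mathcal LH=\nabla_xH&+\sum_{y\in\xi}\nabla_x\nabla_yH(\xi-y)-\int(1-A(x,y))\nabla_x\nabla_yH\,\sigma(dy)\\
&+\int A(x,y)\nabla_yH\,\sigma(dy).
\end{align*}
Multiply by $\nabla_xH(\xi)$, integrate against $\sigma(dx)$ and take expectations. By \eqref{eq:gnz}, the two middle terms together give
\[ \E\iint(1-A(x,y))(\nabla_x\nabla_yH)^2\,\sigma(dx)\sigma(dy)\ge0 . \]
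The last term gives at least $-\lam\eta\,\E\int(\nabla_xH)^2\sigma(dx)$, by the definition of $\eta$. Hence $\E(\mathcal LH)^2\ge\gamma\,\E[H\mathcal LH]$. So $\mathcal L$ has no spectrum in $(0,\gamma)$, which is the claim.
\end{proof}

Now take a constant activity $\lam>0$. Let $N$ be the number of points, and let $\rho=p\,\E N$ be the expected number of points in a ball. The function $\lam\mapsto\rho$ is continuous and strictly increasing, and $\rho\le\lam$. For measurable $f:\tor\to[0,1]$ put
\[ Q(f)=\E\prod_{x\in\xi}(1-f(x)). \]
Given $N$, the process is the hard sphere model with $N$ spheres. So \eqref{eq:gnz} gives
\begin{equation}\label{eq:free}
\E\,q_N=\Pr[0\in\Phi]=Q(\1_B)=\rho/\lam .
\end{equation}
The analogue of the repulsion inequality is therefore $Q(\1_B)\le e^{-\rho}$.

Given $f$, put $\psi(s)=\log Q(sf)$ for $s\in[0,1]$, and let the subscript $s$ refer to the activity $\lam(1-sf)$. Define
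\begin{equation}\label{eq:P}
P_s(x_1,\dots,x_j)=\Pr\nolimits_s[x_1,\dots,x_j\in\Phi]=\frac{Q\big(\max\{sf,\1_{B_{x_1}\cup\dots\cup B_{x_j}}\}\big)}{Q(sf)} .
\end{equation}
Up to a constant factor, $Q(sf)$ equals $\sum_k\frac{\lam^k}{k!}\int\1_{E_k}\prod_i(1-sf(x_i))\,dx_i$. Differentiating this expression gives $\psi'(0)=-\rho\int f$ and
\begin{equation}\label{eq:second}
\psi''(s)=\lam^2\left(\Var_s\int_\Phi f-\iint A(x,y)f(x)f(y)P_s(x,y)\,dx\,dy\right).
\end{equation}

Consider the case $f=\1_B$. We have $\nabla_z|B\cap\Phi|=-|B\cap B_z\cap\Phi|$. If $\gamma>0$, then Taylor's formula and Lemma~\ref{lem:gap} give
\begin{equation}\label{eq:key}
\log\frac\lam\rho=\rho+\lam^2\int_0^1(1-s)\big(T(s)-R(s)\big)\,ds,
\end{equation}
where
\begin{gather*}
T(s)=\iint_{B\times B}A(x,y)P_s(x,y)\,dx\,dy,\\
0\le R(s)=\Var_s|B\cap\Phi|\le\frac\lam\gamma\iiint\1_{x,y\in B\cap B_z}\,P_s(x,y,z)\,dx\,dy\,dz .
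\end{gather*}
The first integral is over triangles through the origin, and the second is over four-cycles. Without the factors $P_s$, the two integrals would be
\[ \tau=\int_B|B\cap B_x|\,dx,\qquad \tau'=\int|B\cap B_z|^2\,dz . \]
Note that $\tau=\tau_d$ when $r\le1/3$. In high dimensions the triangles dominate.

\begin{lemma}\label{lem:geom}
For large $d$ and all $r\le1/2$ we have
\[ \eta\le3\sqrt d\,e^{-\kappa d},\qquad\tau\ge0.86^d,\qquad\tau'\le0.78^d . \]
Moreover $|B_x\cap B_y|\le0.97^d$ whenever $x$ and $y$ are at distance at least $r/2$.
\end{lemma}

\begin{proof}
Put $\nu=d/2$. The nontrivial eigenvalues of the kernel $A$ are $\Gamma(\nu+1)(2/t)^\nu J_\nu(t)$, where $t=2\pi r\|m\|$ and $m\in\Z^d\setminus\{0\}$. The Bessel function $J_\nu$ is positive on $(0,\nu]$ and satisfies $|J_\nu|\le1$. Thus $\eta\le\Gamma(\nu+1)(2/\nu)^\nu\sim\sqrt{\pi d}\,e^{-\kappa d}$.

Let $v_d\ell(t)$ be the volume of the intersection of two unit balls in $\R^d$ whose centers are at distance $t$. The intersection lies in a ball around the midpoint, which gives $\ell(t)\le(1-t^2/4)_+^{d/2}$. For $t\le1$ it contains a double cone of total height $1$ and base radius $\sqrt3/2$. Since $v_d\le2v_{d-1}$, this gives $\tau\ge(\sqrt3/2)^{d-1}/(2d)$.

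For $x\in[-\frac12,\frac12]^d$ we have $|B\cap B_x|=\sum_{m\in\Z^d}\ell(\|x+m\|/r)$. A nonzero term has $\|x+m\|<1$, so $m$ has at most three nonzero entries, each equal to $\pm1$. There are at most $M=(2d+1)^3$ such terms. Hence $|B\cap B_x|\le M(15/16)^{d/2}$ when $\|x\|\ge r/2$. By Cauchy--Schwarz,
\[ \tau'\le Md\int_0^2t^{d-1}(1-t^2/4)^d\,dt\le2Md\left(\frac4{3\sqrt3}\right)^{d-1}. \qedhere \]
\end{proof}

To control the factors $P_s$, we show that $\xi$ looks locally like a Poisson process of intensity $\rho$.

\begin{lemma}\label{lem:upper}
If $\gamma=1-\lam\eta>0$, then $Q(f)\le\exp(-\gamma\rho\int f)$ for every measurable $f:\tor\to[0,1]$.
\end{lemma}

\begin{proof}
For $s<1$ put $g=f/(1-sf)$, so that $0\le g\le1/(1-s)$. Direct differentiation gives
\[ -\psi'(s)=\E_s\sum_{x\in\xi}g(x),\qquad\psi''(s)=\Var_s\sum_{x\in\xi}g(x)-\E_s\sum_{x\in\xi}g(x)^2 . \]
By Lemma~\ref{lem:gap} and \eqref{eq:gnz}, the variance is at most $\gamma^{-1}\E_s\sum_{x\in\xi} g(x)^2$. Therefore $\psi''(s)\le(\gamma^{-1}-1)(-\psi'(s))/(1-s)$. It follows that $-\psi'(s)\ge(1-s)^{1/\gamma-1}\rho\int f$. Integrate over $s$.
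\end{proof}

Put $\lam_*=d^{-2}e^{\kappa d}$. In the next two results, $o(1)$ and $O(\cdot)$ refer to $d\to\infty$ and are uniform in all other parameters.

\begin{lemma}\label{lem:poisson}
Let $d$ be large and $\lam\le\lam_*$. Then $\rho\le\kappa d$. If $f:\tor\to[0,1]$ is supported in a union of four balls of radius $r$, then
\[ Q(f)=(1+o(1))\exp\left(-\rho\int f\right). \]
In particular, $\lam e^{-\rho}=(1+o(1))\rho$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:geom}, $1-\gamma\le3d^{-3/2}$. By \eqref{eq:free} and Lemma~\ref{lem:upper}, $\rho e^{\gamma\rho}\le\lam_*$. Hence $\rho\le\kappa d$ and $(1-\gamma)\rho=o(1)$. The upper bound on $Q(f)$ now follows from Lemma~\ref{lem:upper}.

For the lower bound put $K=\lam e^{-\rho}$, and assume for the moment that $K\le d^2$. Let $U$ be the union of the four balls, and put $h(s)=\psi(s)+s\rho\int f$. Then $h(0)=h'(0)=0$, and by \eqref{eq:second},
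\[ h''(s)\ge-\lam^2\iint_{U\times U}A(x,y)P_s(x,y)\,dx\,dy . \]
Call $(x,y)\in U\times U$ \emph{separated} if $x$ and $y$ are at distance at least $r/2$ from each other and from the four centers. The other pairs have measure $O(2^{-d})$, and for them we use $P_s\le1$.

For a separated pair, Lemma~\ref{lem:geom} gives $|(B_x\cup B_y)\setminus U|\ge2-9\cdot0.97^d$. The function in the numerator of \eqref{eq:P} thus has integral at least $s\int f+2-9\cdot0.97^d$. Applying Lemma~\ref{lem:upper} to it gives $P_s(x,y)\le2e^{-2\rho-h(s)}$. Lemma~\ref{lem:geom} also gives $\iint_{U\times U}A=\int_U|B_x\cap U|\,dx=O(0.97^d)$. Since $\lam^2 2^{-d}\le(e/4)^d$, we obtain
\[ h''(s)\ge-O(K^2\,0.97^d)\,e^{-h(s)}-O\big((e/4)^d\big). \]
Thus $h''\ge-o(1)$ for as long as $h\ge-1$. So $h$ never reaches $-1$ on $[0,1]$, and $h(1)\ge-o(1)$. This is the lower bound.

It remains to remove the assumption on $K$. Taking $f=\1_B$ and using \eqref{eq:free}, we have shown that $K\le d^2$ implies $K\le2\rho\le d$. But $K$ is continuous in $\lam$ and tends to $0$ with $\lam$. So $K\le d$ throughout $(0,\lam_*]$. The last assertion is the case $f=\1_B$.
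\end{proof}

\begin{prop}\label{prop:eos}
For $\lam\le\lam_*$ we have $\log(\lam/\rho)=\rho+(\frac12+o(1))\,\tau\rho^2$.
\end{prop}

\begin{proof}
We estimate the terms of \eqref{eq:key}. Suppose that $j\le3$ and that $0,x_1,\dots,x_j$ are at pairwise distance at least $r/2$. The function in the numerator of \eqref{eq:P} then has integral $s+j+O(0.97^d)$. By Lemma~\ref{lem:poisson},
\[ P_s(x_1,\dots,x_j)=(1+o(1))e^{-j\rho}. \]
The remaining triangles and four-cycles have measure $O(2^{-d})$. To see this, choose a pair of points within distance $r/2$, extend it to a spanning tree using edges of the cycle, and integrate out the leaves.

We have $e^{2\rho}2^{-d}\le(e/4)^d=o(\tau)$, so
\[ T(s)=(1+o(1))e^{-2\rho}\tau+O(2^{-d})=(1+o(1))e^{-2\rho}\tau . \]
We also have $\lam\le de^\rho$ and $e^{3\rho}2^{-d}\le(e^{3\kappa}/2)^d\le0.8^d$, so
\[ R(s)=O(\lam)\left(e^{-3\rho}\tau'+2^{-d}\right)=O(d\,0.8^d)\,e^{-2\rho}=o(e^{-2\rho}\tau). \]
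Insert these estimates in \eqref{eq:key} and use $\lam e^{-\rho}=(1+o(1))\rho$.
\end{proof}

The next lemma takes us back to a fixed number of spheres.

\begin{lemma}\label{lem:transfer}
Let $k\ge2$, $D=kp$ and $\zeta=k^{-1/3}$. Suppose that activities $\lam_\pm$ with $\lam_\pm\eta\le1/2$ give $\rho_\pm=(1\pm\zeta)D$. Then $Z_k>0$ and
\[ \rho_-/\lam_--(3D+4)\zeta\le q_k\le\rho_+/\lam_++(3D+4)\zeta . \]
\end{lemma}

\begin{proof}
At activity $\lam_+$ we have $\E N=(1+\zeta)k$, so $Z_k>0$. By Lemma~\ref{lem:gap} and \eqref{eq:gnz}, $\Var N\le2\E N\le4k$. Hence $\Pr[N<k]\le4\zeta$ and $\E|N-k|\le3\zeta k$. By Proposition~\ref{prop:lip},
\[ q_N\ge q_k-p|N-k|-\1_{N<k}. \]
Take expectations and use \eqref{eq:free} to get the upper bound. The lower bound follows in the same way at activity $\lam_-$, from $q_N\le q_k+p|N-k|+\1_{N>k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D=kp\le\kappa d-3\log d$. If $D\le4^{-2-d}$, then $(k+1)p\le4^{-1-d}$. This is the range of \cite[Theorem 1]{P}, which gives $q_k\le(1-p)^k$.

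Assume then that $D>4^{-2-d}$. Since $p\le v_d=d^{-d/2}e^{O(d)}$, both $\zeta=k^{-1/3}$ and $p$ are at most $d^{-d/7}$. At activity $\lam_*$, Lemma~\ref{lem:poisson} gives $\lam_*e^{-\rho}\le2\kappa d\le d/3$, and so $\rho\ge\kappa d-3\log d+1$. Thus the activities $\lam_\pm$ of Lemma~\ref{lem:transfer} exist and are at most $\lam_*$.

By Lemma~\ref{lem:geom}, $e^{-D}\tau D^2\ge e^{-O(d)}$, so errors of size $d^{-d/7}e^{O(d)}$ are negligible in comparison. Proposition~\ref{prop:eos} and Lemma~\ref{lem:transfer} therefore give
\[ -\log q_k=D+\left(\tfrac12+o(1)\right)\tau D^2 . \]
This exceeds $D+Dp\ge-\log(1-p)^k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
Fix a large $d$ and a density $\alpha$, and let $n\to\infty$. Eventually $\tau=\tau_d$. The errors in Lemma~\ref{lem:transfer} tend to $0$ uniformly for $\sqrt n\le k\le n$, so Proposition~\ref{prop:eos} determines $\log q_k$ in this range. The smaller $k$ contribute $O(1)$ to $\log Z_n=\sum_{k<n}\log q_k$, because $q_k\ge1-kp$. Summing over $k$ gives the result.
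\end{proof}

We turn to the failure of the inequalities. Let $\theta_d$ be the maximal sphere packing density in $\R^d$.

\begin{theorem}\label{thm:fail}
Fix $\eps\in(0,1)$, let $d$ be large, and let $\alpha\le(1-\eps)\theta_d$. For all large $n$, the repulsion inequality for $n$ points fails if $\alpha\ge(\frac12+\eps)\,d\log d\;2^{-d}$, and the birthday inequality fails if $\alpha\ge(1+\eps)\,d\log d\;2^{-d}$.
\end{theorem}

These ranges are not empty, since Klartag \cite{K} proved $\theta_d\ge cd^22^{-d}$ (see \cite{GGS} for a further improvement). Inserting his packing into the argument used in \cite{P} for dimension $24$ already gives failure at $(2+\eps)d\log d\;2^{-d}$. Theorem~\ref{thm:fail} lowers the constant and treats the repulsion inequality at each individual density.

The next result explains why the gap between Theorems~\ref{thm:main} and~\ref{thm:fail} is hard to close from below.

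\begin{theorem}\label{thm:barrier}
Fix $b>0$. Suppose that for each $d$ in an infinite set, the repulsion inequality holds at density $b\,d\,2^{-d}$ for infinitely many $n$. Then along that set,
\[ \theta_d\le\left(\tfrac12+e^{-b}+o(1)\right)^d . \]
The same conclusion follows from the birthday inequality at density $2b\,d\,2^{-d}$.
\end{theorem}

Already $b=2$ would give $\theta_d\le0.64^d$, whereas the Kabatiansky--Levenshtein bound \cite{KL} is about $0.66^d$. If every $b$ were allowed, we would have $\theta_d=2^{-d+o(d)}$.

We use two known facts. First, $F_d$ exists on $(0,\theta_d)$, and $\alpha F_d(\alpha)+\alpha\log\alpha$ is convex there \cite[Chapter 3]{R}.\footnote{This is usually stated for boxes. The partition function of the torus lies between those of the boxes of side $1-r$ and $1$.} Second, confining one center near each point of a nearly optimal packing gives the cell bound from \cite[proof of Theorem 2]{P}:
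\begin{equation}\label{eq:cell}
F_d(\beta)\le1-d\log\big(\theta_d^{1/d}-\beta^{1/d}\big)\qquad(0<\beta<\theta_d).
\end{equation}

\begin{lemma}\label{lem:crit}
Let $0<\alpha<\beta<\theta_d$. At density $\alpha$ and for all large $n$, the birthday inequality fails if $2^{d-1}\alpha>F_d(\beta)$, and the repulsion inequality for $n$ points fails if
\[ 2^d\alpha\,(1-\alpha/\beta)>F_d(\beta)+\log(\beta/\alpha). \]
\end{lemma}

\begin{proof}
The first claim holds because $F_d(\alpha)\le F_d(\beta)$ and $-\frac1n\log(1-p)^{\binom n2}\to2^{d-1}\alpha$.

For the second, put $\phi(\alpha)=\alpha F_d(\alpha)$ and fix $\delta\in(0,1)$. The average of $-\log q_j$ over $(1-\delta)n\le j<n$ tends to $(\phi(\alpha)-\phi(\alpha-\delta\alpha))/(\delta\alpha)$. For each such $j$, Proposition~\ref{prop:lip} gives $q_n\ge q_j-\delta2^d\alpha$. Letting $n\to\infty$ and then $\delta\to0$, we get $\liminf q_n\ge e^{-\phi'_-(\alpha)}$, where $\phi'_-$ is the left derivative. By convexity and $F_d\ge0$,
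\[ \phi'_-(\alpha)\le\frac{\phi(\beta)+\beta\log\beta-\alpha\log\alpha}{\beta-\alpha}-\log\alpha=\frac{F_d(\beta)+\log(\beta/\alpha)}{1-\alpha/\beta}. \]
Compare this with $(1-p)^n\to e^{-2^d\alpha}$.
\end{proof}

We need a dense lattice with few short vectors, so that each sphere has room to move. The idea of deforming a random lattice by a Gaussian matrix, and gaining from the concavity of $\log\det$, is Klartag's \cite{K}. In place of his stochastic process we use \v Sid\'ak's lemma \cite{Sid}, as is done in vector balancing \cite{Gi}. The lemma states that, under a centered Gaussian measure, a symmetric convex set and a symmetric slab are positively correlated.

\begin{lemma}\label{lem:lattice}
For large $d$ there is a lattice $\Lambda\subset\R^d$ of covolume at most $22v_dd^{-9/8}$ with
\[ \sum_{v\in\Lambda\setminus\{0\}}\|v\|^{-13d}\le\tfrac12 . \]
\end{lemma}

\begin{proof}
The function $\min\{1,\|x\|^{-1.1d}\}$ has Lebesgue integral $11v_d$. By Siegel's mean value theorem \cite{Sie}, its sum over the nonzero points of some lattice $\Lambda_0$ of covolume $22v_d$ is at most $1/2$. For nonzero $x\in\Lambda_0$ put $t_x=d\log\|x\|$. Then $\sum_xe^{-1.1t_x}\le1/2$. Since the points come in pairs $\pm x$, every $t_x$ exceeds $1$.

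Let $W$ be $\sqrt{10\log d}/d$ times a standard Gaussian vector in the space of symmetric $d\times d$ matrices with the Hilbert--Schmidt norm. Then $w_x=\langle Wx,x\rangle/\|x\|^2$ is centered normal with variance $10\log d/d^2$. Let $S_x$ be the slab $\{|w_x|\le1.8t_x/d\}$. We have $\Pr[S_x]\ge c/\sqrt{\log d}$ for an absolute constant $c>0$, and
\[ 1-\Pr[S_x]\le\exp(-0.162\,t_x^2/\log d)\le d^{1.87}e^{-1.1t_x}. \]
As $-\log u\le(1-u)/u$, it follows that $\prod_x\Pr[S_x]\ge\exp(-d^{1.9})$.

Since $\E\|W\|_{\rm op}=O(\sqrt{\log d/d})$, the symmetric convex set $\{\|W\|_{\rm op}\le d^{-1/3}\}$ has probability at least $1/2$. By \v Sid\'ak's lemma, its intersection with all the $S_x$ has probability at least $\frac12\exp(-d^{1.9})$. On the other hand, $\|W\|_{\rm HS}^2$ is a multiple of a $\chi^2$ variable with $d(d+1)/2$ degrees of freedom, and its mean is at least $5\log d$. It is therefore below $4.5\log d$ with probability $e^{-\Omega(d^2)}$. So we can fix $W$ in the intersection with $\|W\|_{\rm HS}^2\ge4.5\log d$.

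Now $\det(I+W)\det(I-W)\le\exp(-\|W\|_{\rm HS}^2)$. Replacing $W$ by $-W$ if necessary, we have $\det(I+W)\le d^{-9/4}$. Then $\Lambda=(I+W)^{1/2}\Lambda_0$ has the required covolume. The image $v$ of $x$ satisfies
\[ d\log\|v\|=t_x+\tfrac d2\log(1+w_x)\ge t_x-0.505\,d\,|w_x|\ge0.09\,t_x . \]
Hence $\|v\|^{-13d}\le e^{-1.1t_x}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
Let $\beta_0=d^{9/8}2^{-d}/25$. The nonzero vectors of $\Lambda$ have length greater than $1$, so $\beta_0<\theta_d$. We claim that
\begin{equation}\label{eq:cage}
F_d(\beta_0)\le d\log(50\sqrt d).
\end{equation}

For nonzero $v\in\Lambda$ put $t_v=d\log\|v\|$. Then $t_v\ge(\log4)/13>0.1$ and $\|v\|\ge1+t_v/d$. Let $\delta=1/(50\sqrt d)$ and
\[ \mathcal C=\Big\{u\in\R^d:\ \|u\|\le\delta,\quad|\langle u,v\rangle|<\frac{t_v\|v\|}{2d}\ \text{ for all }v\in\Lambda\setminus\{0\}\Big\}. \]
Projecting onto $v$ shows that any point of $\mathcal C$ and any point of $\mathcal C+v$ are at distance greater than $1$. By the standard bound for spherical caps, the constraint for $v$ removes at most a fraction $2\exp(-t_v^2/(8d\delta^2))\le2e^{-26t_v}$ of the ball of radius $\delta$. By Lemma~\ref{lem:lattice} these fractions sum to at most $1/2$. So $\vol\mathcal C\ge v_d\delta^d/2$.

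At density $\beta_0$ and for large $n$, the cube $[r,1-r]^d$ contains at least $n$ points of $r\Lambda$. Choose $n$ of them. If each of the corresponding translates of $r\mathcal C$ receives one center, then $E_n$ occurs. Hence
\[ Z_n\ge n!\,(p\delta^d/2)^n\ge\big(np\,\delta^d/(2e)\big)^n\ge\delta^{dn}, \]
which proves \eqref{eq:cage}.

If $2^d\alpha\le d\log^2d$, apply Lemma~\ref{lem:crit} with $\beta=\beta_0$. Here $\alpha/\beta=o(1)$, $\log(\beta/\alpha)=O(\log d)$ and $F_d(\beta)\le(\frac12+o(1))d\log d$, so both claims follow. If $2^d\alpha>d\log^2d$, take $\beta=(1-\eps/2)\theta_d$ instead. Now $1-\alpha/\beta\ge\eps/2$ and $\log(\beta/\alpha)\le d$, while \eqref{eq:cell} gives $F_d(\beta)\le1+d\log(4d/\eps)$. Again Lemma~\ref{lem:crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Under either hypothesis, Lemma~\ref{lem:crit} with $\beta=\beta_0$ forces $F_d(\beta_0)\ge(b-o(1))d$. Combine this with \eqref{eq:cell} and $\beta_0^{1/d}\to1/2$.
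\end{proof}

The model makes sense for any norm, with $v_d$ the volume of its unit ball. The $\ell_\infty$ norm gives hard cubes, for which \cite[Theorem 3]{P} proves failure from a density of order $d\,2^{-d}$. We show that their threshold has order exactly $2^{-d}$. So the factor $d$ in Theorem~\ref{thm:main} depends on the Euclidean geometry.

\begin{theorem}\label{thm:norm}
For every $d$, every norm on $\R^d$ and all large $n$, the repulsion inequality holds at all densities $\alpha\le2^{-2-d}$. For hard cubes with $d\ge8$, the birthday inequality fails at $\alpha=25\cdot2^{-d}$ for all large $n$.
\end{theorem}

\begin{proof}
Equation \eqref{eq:key} and Lemma~\ref{lem:transfer} hold for any norm. So does \cite[Theorem 1]{P}, whose proof uses only scaling and the triangle inequality. We may therefore assume $4^{-2-d}\le kp\le np\le1/4$, which gives $k\ge4^{-1-d}n$.

For large $n$ the radius is small, so $\tau$ and $\tau'$ may be computed in $\R^d$. The convolution $\1_B*\1_B*\1_B$ is even and log-concave, so it is largest at $0$. Its value there is $\tau$, and its average over $B$ is $\tau'$. Thus $\tau'\le\tau$. Also $\tau\ge4^{-d}$.

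Let $\lam\le0.335$. The process is dominated by a Poisson process of intensity $\lam$, so $P_s(x,y)\ge e^{-2\lam}$. Using $\eta\le1$ and $P_s\le1$, we get
\[ T(s)-R(s)\ge\left(e^{-2\lam}-\frac\lam{1-\lam}\right)\tau\ge\frac\tau{150}. \]
By \eqref{eq:key}, $\rho/\lam\le\exp(-\rho-4^{-d}\rho^2/300)$. Moreover $\rho/\lam=Q(\1_B)\ge1-\rho$, so $\rho>0.2509$ when $\lam=0.335$. Lemma~\ref{lem:transfer} now applies with $D=kp$ and gives
\[ q_k\le\exp(-D-4^{-d}D^2/300)+o(1)\qquad(n\to\infty). \]
For large $n$ this is less than $(1-p)^k=e^{-D}+o(1)$.

For cubes, $p=(2r)^d$ and we take $np=25$. Place on the circle as many intervals of length $r/3$ as possible, separated by gaps longer than $r$. Let $S\subset\tor$ be the set of points whose first eight coordinates lie in these intervals. Then $\vol S=4^{-8}-o(1)$. Each center in $S$ excludes a part of $S$ of volume $6^{-8}p$. Since $25<(3/2)^8$, this is at most $\vol(S)/n$ for large $n$. Placing the centers in $S$ one at a time gives $Z_n\ge(\vol S)^n\,n!/n^n$. So $-\frac1n\log Z_n\le1+8\log4+o(1)<12.1$, while the birthday inequality requires at least $12.5-o(1)$.
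\end{proof}

\section{The hard-core model}

Let $G$ be a $d$-regular graph on $n$ vertices, with the uniform measure and $r=1$. Then $p=(d+1)/n$, and conditioning on $E_k$ gives a uniform independent set of density $\alpha=k/n$. The repulsion inequality is proved in \cite{P} for $\alpha\le(d+1)^{-2}$. We find the optimal constant. Let $H_{d,n}$ be a disjoint union of copies of $K_{d,d}$ on $n$ vertices. This graph is known to maximize the number of independent sets of each size when $n$ is large \cite{DJP}.

\begin{theorem}\label{thm:graph}
There is an absolute constant $C$ such that the repulsion inequality holds in every $d$-regular graph at densities $\alpha\le3d^{-2}-Cd^{-3}$. For large $d$ and then large $n$, it fails in $H_{d,n}$ for $k=\lceil(3d^{-2}+Cd^{-3})n\rceil$.
\end{theorem}

\begin{proof}
By enlarging $C$ we may assume that $d$ is large. We may also assume $k\ge2$ and $x:=kp\le4/d$. All implied constants below are absolute.

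Let $u$ be an ordered independent set of size $j\le\min\{4,k\}$, with closed neighborhood $N[u]$. Then $\Pr[(X_1,\dots,X_j)=u\mid E_k]=n^{-j}\pi(u)$, where
\[ \pi(u)=\frac{\Pr[X_1,\dots,X_{k-j}\notin N[u]\mid E_{k-j}]}{q_{k-j}\cdots q_{k-1}} . \]
Since $q_i\ge1-ip$, we have $\pi\le1+O(x)$. The case $j=1$ of this bound and a union bound in the numerator give $\pi\ge1-O(x)$. These estimates also hold for smaller values of $k$. For $j=2$, two terms of inclusion--exclusion in the numerator and in each $q_i$ now give
\begin{equation}\label{eq:pair}
\pi(u)=1+(2k-3)p-(k-2)\frac{|N[u]|}n+O(x^2)\le1+x+O(x^2).
\end{equation}

Choose a uniform vertex $v$, and then independent uniform vertices $u_1,u_2,\dots$ of $N[v]$. Set $\pi=0$ on tuples with an equal or adjacent pair, and put $S_j=\binom kjp^j\,\E\,\pi(u_1,\dots,u_j)$. By the Bonferroni inequalities, $q_k=1-S_1+S_2-S_3+O(S_4)$. By regularity, $S_1=x$.

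Let $\delta$ be the probability that $u_1$ and $u_2$ are equal or adjacent. Then $\delta\ge(3d+1)/(d+1)^2$. We have
\[ S_2\le\binom k2p^2(1-\delta)(1+x+O(x^2)),\qquad S_3=\binom k3p^3(1+O(\delta+x)), \]
and $S_4=O(\binom k4p^4)$. Subtracting the binomial expansion of $(1-p)^k$ gives
\[ q_k-(1-p)^k\le\binom k2p^2\left(x-\delta+O(x^2+\delta x)\right)\le\binom k2p^2\left(x-\frac3d+O(d^{-2})\right). \]
Since $x=(d+1)\alpha$, this proves the first claim.

In $H_{d,n}$ we have $\delta=(3d+1)/(d+1)^2$, and every pair contributing to $S_2$ has $|N[u]|=d+2$. For $k\ge d$, \eqref{eq:pair} then gives $\pi(u)=1+x+O(d^{-2})$. So $q_k-(1-p)^k$ equals $\binom k2p^2(x-3/d+O(d^{-2}))$, and the second claim follows.
\end{proof}

\section{Matchings}

Now sample uniform edges of a $d$-regular graph $G$ on $n$ vertices, and let $E_k$ be the event that $k$ of them form a matching of size $k$. Here $p=2(2d-1)/(nd)$ and the density is $\alpha=2k/n$. Perkins \cite{P} proved the repulsion inequality for $\alpha\le3/28$ and asked whether it holds for all sizes. It does.

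\begin{theorem}\label{thm:match}
The repulsion inequality holds for matchings of every size in every regular graph.
\end{theorem}

Sharp bounds are known for the mean size of a matching at a given activity \cite{DJPR}, and for the number of matchings of each size in large regular graphs \cite{DJP}. Theorem~\ref{thm:match} concerns the ratio of consecutive counts, with no condition on $n$. Like \cite{DJPR}, its proof rests on a local count.

\begin{proof}
Let $M(j)$ be the number of matchings with $j$ edges. For $k=1$ there is equality, and if $M(k+1)=0$ then $q_k=0$. So assume $k\ge2$ and $M(k+1)>0$.

For $j\le k$, choose a uniform matching with $j$ edges and a uniform unmatched vertex. Let $Y_j$ be the number of unmatched neighbors of that vertex. Then
\[ y_j:=\E Y_j=\frac{(j+1)M(j+1)}{(n/2-j)M(j)},\qquad q_k=(1-\alpha)\frac{y_k}d . \]
The polynomial $\sum_jM(j)t^j$ has only real roots \cite{HL}, and its degree $\nu$ is at most $n/2$. By Newton's inequalities, $(j+1)M(j+1)/((\nu-j)M(j))$ is nonincreasing in $j$. So is $(\nu-j)/(n/2-j)$. Hence $y_k\le y_{k-1}$.

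Count the triples consisting of a matching with $k$ edges, an unmatched vertex $u$, and a matched neighbor $v$ of $u$. There are $M(k)(n-2k)(d-y_k)$ of them. Deleting the matching edge $vw$ at $v$ leaves a matching with $k-1$ edges, an unmatched vertex $v$, and an ordered pair $(u,w)$ of distinct unmatched neighbors of $v$. This map is a bijection. By Jensen's inequality,
\begin{align*}
M(k)(n-2k)(d-y_k)&=M(k-1)(n-2k+2)\,\E[Y_{k-1}(Y_{k-1}-1)]\\
&\ge2kM(k)(y_{k-1}-1)\ \ge\ 2kM(k)(y_k-1).
\end{align*}
Rearranging gives $y_k\le d-\alpha(d-1)$. Since $kp=\alpha(2-1/d)$,
\[ q_k\le(1-\alpha)\Big(1-\alpha+\frac\alpha d\Big)\le\Big(1-\frac{kp}2\Big)^2\le(1-p)^k . \]
The second step is the AM--GM inequality, and the third is Bernoulli's inequality with exponent $k/2\ge1$.
\end{proof}

\section{Conclusions and conjectures}

Conjecture 1 of \cite{P} asserts that the repulsion inequality holds throughout the fluid phase. For hard spheres in high dimensions, Proposition~\ref{prop:eos} reaches activities with the same exponential rate as the fluid regime established in \cite{GJMPPS}. Theorem~\ref{thm:main} covers the whole range of densities stated there. The conjecture itself remains open.

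By Theorems~\ref{thm:main} and~\ref{thm:fail}, the repulsion inequality for hard spheres first fails at a density between
\[ (\kappa-o(1))\,d\,2^{-d}\qquad\text{and}\qquad\left(\tfrac12+o(1)\right)d\log d\;2^{-d}. \]
The upper bound comes from packings in which each center moves in a cell of radius about $r/\sqrt d$. If no structure offers substantially more room than this, the upper bound should be the truth.

\begin{conj}\label{conj:sharp}
For every $\eps>0$ and all large $d$, the repulsion inequality for hard spheres holds at densities $\alpha\le(\frac12-\eps)\,d\log d\;2^{-d}$.
\end{conj}

By Theorem~\ref{thm:barrier}, Conjecture~\ref{conj:sharp} implies $\theta_d=2^{-d+o(d)}$. Conversely, if packings exponentially denser than $2^{-d}$ exist, as Torquato and Stillinger \cite{TS} predict, then Theorem~\ref{thm:barrier} shows that Theorem~\ref{thm:main} is optimal up to a constant factor.

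\begin{thebibliography}{99}

\bibitem{BCDP}
A.-S. Boudou, P. Caputo, P. Dai Pra, and G. Posta.
Spectral gap estimates for interacting particle systems via a Bochner-type identity.
{\em J. Funct. Anal.}, 232:222--258, 2006.

\bibitem{DJP}
E. Davies, M. Jenssen, and W. Perkins.
A proof of the Upper Matching Conjecture for large graphs.
{\em J. Combin. Theory Ser. B}, 151:393--416, 2021.

\bibitem{DJPR}
E. Davies, M. Jenssen, W. Perkins, and B. Roberts.
Independent sets, matchings, and occupancy fractions.
{\em J. London Math. Soc.}, 96:47--66, 2017.

\bibitem{FP}
H. L. Frisch and J. K. Percus.
High dimensionality as an organizing device for classical fluids.
{\em Phys. Rev. E}, 60:2942--2948, 1999.

\bibitem{GGS}
N. Gargava, M. Gr\"obner, and M. Simkin.
A cyclotomic gluing construction for lattice sphere packings.
arXiv:2610.12619, 2026.

\bibitem{Gi}
A. A. Giannopoulos.
On some vector balancing problems.
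{\em Studia Math.}, 122:225--234, 1997.

\bibitem{GJMPPS}
A. G\"obel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins, and L. Schiller.
Uniqueness, analyticity and mixing for Gibbs point processes via spectral gaps.
arXiv:2606.28009, 2026.

\bibitem{HL}
O. J. Heilmann and E. H. Lieb.
Theory of monomer-dimer systems.
{\em Comm. Math. Phys.}, 25:190--232, 1972.

\bibitem{JJP}
M. Jenssen, F. Joos, and W. Perkins.
On the hard sphere model and sphere packings in high dimensions.
{\em Forum Math. Sigma}, 7:e1, 2019.

\bibitem{KL}
G. A. Kabatiansky and V. I. Levenshtein.
Bounds for packings on a sphere and in space.
{\em Problems Inform. Transmission}, 14:1--17, 1978.

\bibitem{K}
B. Klartag.
Lattice packing of spheres in high dimensions using a stochastically evolving ellipsoid.
arXiv:2504.05042, 2025.

\bibitem{KKO}
Y. Kondratiev, T. Kuna, and N. Ohlerich.
Spectral gap for Glauber type dynamics for a special class of potentials.
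{\em Electron. J. Probab.}, 18, 2013.

\bibitem{P}
W. Perkins.
Birthday inequalities, repulsion, and hard spheres.
arXiv:1506.02700, 2015.

\bibitem{R}
D. Ruelle.
{\em Statistical Mechanics: Rigorous Results}.
Benjamin, 1969.

\bibitem{Sid}
Z. \v Sid\'ak.
Rectangular confidence regions for the means of multivariate normal distributions.
{\em J. Amer. Statist. Assoc.}, 62:626--633, 1967.

\bibitem{Sie}
C. L. Siegel.
A mean value theorem in geometry of numbers.
{\em Ann. of Math.}, 46:340--347, 1945.

\bibitem{TS}
S. Torquato and F. H. Stillinger.
New conjectural lower bounds on the optimal density of sphere packings.
{\em Experiment. Math.}, 15:307--331, 2006.

\end{thebibliography}

\end{document}
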